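\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}

\title{On Additive Functions along Well-Distributed Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a real additive function, and consider a sequence of integers
satisfying standard sieve axioms, with local densities $\kappa(p)$ and level of
distribution greater than $1/2$. We show that if $f$ has a limiting distribution
along the sequence then
$$
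\sum_p \kappa(p)\min\{1,f(p)^2\}<\infty.
$$
Nothing is assumed about the growth of $f$, and the exponent $1/2$ cannot be
lowered. This gives analogues of the theorems of Erd\H{o}s and of
Erd\H{o}s--Wintner, including their necessity parts, for thin sequences such as
the values of an irreducible binary cubic form or of $u^2+v^3$. Under mild local
conditions we also prove that such a sequence generates a subgroup of finite
index in the relevant group of positive rationals.

The proofs rest on a gap principle for the pretentious distance, obtained by
switching divisors. For additive functions we apply it to $e^{itf}$ as $t$ moves
away from $0$.
\end{abstract}

\maketitle

\section{Introduction}

Probabilistic number theory predicts that an additive function behaves like a sum
of independent random variables along any sequence that is well distributed among
the multiples of each integer. The model result is the theorem of Erd\H{o}s and
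Wintner \cite{EW}: an additive function $f:\mathbb{N}\to\mathbb{R}$ has a limiting
distribution on the integers if and only if the three series
\begin{equation}\label{eq:EW}
\sum_{|f(p)|>1}\frac1p,\qquad \sum_{|f(p)|\le1}\frac{f(p)^2}{p},\qquad
\sum_{|f(p)|\le1}\frac{f(p)}{p}
\end{equation}
converge. Erd\H{o}s \cite{Erd} later showed that if the values $f(n)$, $n\le X$,
cluster in intervals of bounded length, then the first two series converge for
$f-\lambda\log$, for some real $\lambda$. Hal\'asz \cite{Hal} and Ruzsa
\cite{Ruz} made this quantitative.

Direct theorems, which pass from the values $f(p)$ to a limit law, were extended
to other sequences long ago, subject to some control of $f$ at large primes. See
U\v{z}davinys \cite{Uzh} for polynomial values, and Barban \cite{Bar} and
Granville and Soundararajan \cite{GS} for general sequences. Converse theorems
are harder, because one must rule out that the large prime factors of a term,
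about which little is known, cancel the contribution of the small ones. For the
shifted primes, the necessity of \eqref{eq:EW} was a question of Erd\H{o}s and
Kubilius, recorded by K\'atai \cite{Kat} in 1969. Elliott \cite{EllPos} treated
non-negative $f$, and Hildebrand \cite{Hil} settled the general case in 1989; see
also \cite{EllConc}. This work exploits the fact that a sieve majorises the
primes up to a constant factor. For a general thin sequence no such majorant is
available.

In this paper we determine how large a level of distribution is needed to force
the converse. For each real $X\ge2$ let $N_X$ be a random integer in $[1,X]$; one
should think of a randomly chosen term of the sequence. We call a family $Z_X$
of real random variables \emph{tight} if
$\limsup_{X\to\infty}\Pb(|Z_X|>T)\to0$ as $T\to\infty$, and write $\rad n$ for
the product of the primes dividing $n$. We say that $(N_X)$ \emph{has level
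$\theta$} if there is a multiplicative function $\kappa:\mathbb{N}\to[0,1]$ such
that:
\begin{enumerate}
\item[(H1)] $\kappa(p)\ll1/p$, and
$\sum_{p\le y}\kappa(p)\log p=k\log y+O(1)$ for some constant $k>0$;
\item[(H2)] $\displaystyle\sum_{d\le X^\theta,\ d\text{ squarefree}}
|\Pb(d\mid N_X)-\kappa(d)|\ll\frac1{\log X}$;
\item[(H3)] $X/\rad N_X$ is tight.
\end{enumerate}
The last condition says that $N_X$ is usually of order $X$ and has no large
square factor. Our main theorem extends the theorem of Erd\H{o}s to every such
family with $\theta>1/2$.

\begin{thm}\label{thm:main}
Suppose that $(N_X)$ has level $\theta>1/2$. Then there is an $\e_0>0$ with the
following property. Let $f$ be a real additive function, $\alpha(X)$ a real
function and $\beta(X)$ a positive non-decreasing function, such that
\begin{equation}\label{eq:conc}
\limsup_{X\to\infty}\Pb\big(|f(N_X)-\alpha(X)|>\beta(X)\big)<\e_0.
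\end{equation}
Then there are real numbers $\lambda(X)\ll\beta(X)$ for which
\begin{equation}\label{eq:mainconc}
\sum_{p\le X}\kappa(p)\min\Big\{1,\frac{(f(p)-\lambda(X)\log p)^2}{\beta(X)^2}\Big\}\ll1.
\end{equation}
In particular, if $\beta$ is constant then for some $\lambda\in\mathbb{R}$,
\begin{equation}\label{eq:fd}
\sum_p\kappa(p)\min\{1,(f(p)-\lambda\log p)^2\}<\infty.
\end{equation}
\end{thm}

To state a three-series theorem we put
$$
m(X):=\sum_{p\le X,\ |f(p)|\le1}\kappa(p)f(p).
$$
In a thin sequence, a set of primes that is invisible to the three series may
supply the largest prime factor of a positive proportion of the terms (compare
\cite[Sec.~2]{Klu}). Any criterion must therefore mention this factor. Let
$f^\sharp_X:=f(p)$ if $N_X$ has a prime factor $p>\sqrt X$, and $f_X^\sharp:=0$
otherwise. Let $S_w$ be the largest divisor of $N_X$ composed of primes $\le w$.
We say that $Z_X$ \emph{converges stably} if the pair $(Z_X,S_w)$ converges in
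law as $X\to\infty$, for every fixed $w$.

\begin{thm}\label{thm:EW}
Suppose that $(N_X)$ has level $\theta>1/2$, and let $f$ be a real additive
function.
\begin{enumerate}[(a)]
\item $f(N_X)$ is tight if and only if
\begin{equation}\label{eq:two}
\sum_p\kappa(p)\min\{1,f(p)^2\}<\infty,
\end{equation}
$m(X)$ is bounded, and $f_X^\sharp$ is tight. In particular, these conditions are
necessary for $f(N_X)$ to converge in law.
\item $f(N_X)$ converges stably if and only if \eqref{eq:two} holds, $m(X)$
converges, and $f_X^\sharp$ converges stably.
\end{enumerate}
\end{thm}

A companion problem asks which rationals are products and quotients of terms of
a sequence. Elliott \cite{EllKat} proved K\'atai's conjecture that a completely
additive function vanishing on the shifted primes vanishes identically. He also
showed that the shifted primes generate a subgroup of finite index in the
positive rationals \cite{EllGrp}. Here too, a level greater than $1/2$ suffices.

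\begin{thm}\label{thm:index}
Suppose that $(N_X)$ has level $\theta>1/2$, and that {\rm(H2)} holds with the
sum extended to cubefree $d$. Let $\mathcal P:=\{p:\kappa(p)>0\}$, and assume that
$\kappa(p^2)<\kappa(p)<1$ for $p\in\mathcal P$. Let $\mathcal A$ be any set of
positive integers composed of primes in $\mathcal P$ such that
$\Pb(N_X\in\mathcal A)\to1$. Then the multiplicative group generated by
$\mathcal A$ has finite index in the group generated by $\mathcal P$.
\end{thm}

\begin{rem}
The index need not be $1$. The integers with an even number of prime factors have
every level $\theta<1$, and they generate a subgroup of index $2$. This is
Selberg's example of the parity obstruction. Theorem \ref{thm:index} says that
beyond level $1/2$ a sequence can have only finitely many exact obstructions of
this kind.
\end{rem}

The next result shows that $1/2$ cannot be lowered in any of the three theorems,
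and that stable convergence is needed in Theorem \ref{thm:EW}(b).

\begin{prop}\label{prop:sharp}
\begin{enumerate}[(a)]
\item There is a multiplicatively independent set $\mathcal A\subset\mathbb{N}$
such that the uniform distributions on $\mathcal A\cap[1,X]$ have every level
$\theta<1/2$, with $\kappa(d)=1/d$ and with all moduli allowed in {\rm(H2)}.
Moreover, there is a completely additive function that vanishes on $\mathcal A$
and violates \eqref{eq:fd} for every $\lambda$.
\item For every $\theta\in(1/2,1)$ there are a family of level $\theta$ and an
additive function $f$ such that $f(N_X)$ converges in law but $m(X)$ does not
converge.
\end{enumerate}
\end{prop}

The hypotheses involve no bilinear information, and they are easy to check in
practice. We are not aware of an earlier converse theorem, valid for all additive
functions, for any of the following sequences.

\begin{cor}\label{cor:ex}
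Theorems \ref{thm:main} and \ref{thm:EW} apply when, for large $X$, the integer
$N_X$ is:
\begin{enumerate}[(a)]
\item $|F(u,v)|$, where $F$ is a primitive irreducible binary cubic form and $u,v$
are uniform in $[1,c_FX^{1/3}]$, the constant $c_F>0$ being such that $N_X\le X$;
\item $u^2+v^r$, where $r=3$ or $r\ge4$ is even, and $u,v$ are uniform in
$[1,(X/2)^{1/2}]$ and $[1,(X/2)^{1/r}]$ respectively;
\item uniform among the integers below $10^{\lfloor\log_{10}X\rfloor}$ that are
coprime to $10$ and have no decimal digit $7$.
\end{enumerate}
In case (c), Theorem \ref{thm:index} applies as well.
\end{cor}

\begin{rem}
Our results do not contain those of Hildebrand and Elliott, since the
Bombieri--Vinogradov theorem gives the shifted primes only the levels
$\theta<1/2$.
\end{rem}

\subsection{Proof Ideas}

\subsubsection{Strategy for Proposition \ref{prop:sharp}}
Below level $1/2$ there is room to give each term a prime factor of its own. The
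value of $f$ at that prime can then be chosen to cancel everything else. For part
(b) we use a similar freedom on a positive proportion of the terms.

\subsubsection{Strategy for Theorems \ref{thm:main}--\ref{thm:index}}
Suppose that $f(N_X)$ is tight. For small $t$ the multiplicative function
$g=e^{itf}$ is then nearly constant along the sequence. We would like to deduce
that $g$ pretends to be $n^{i\tau(t)}$. After that, the argument of Hal\'asz and
Ruzsa shows that $\tau(t)$ is essentially linear. Mangerel \cite{Man} used this
scheme to study equal consecutive values of multiplicative functions, with Tao's
theorem on binary correlations supplying the first deduction. In our generality
that deduction is false for an individual $g$, as the Liouville function shows.

We prove instead a local statement: if $g$ is already moderately close to some
$n^{i\tau}$, then it is very close to one. The distance from $e^{itf}$ to the
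characters $n^{i\tau}$ is continuous in $t$ and vanishes at $t=0$, so it cannot
cross the resulting gap. Such a deformation to the trivial character is familiar
from the study of groups with property (T); see \cite{Zim}. For Theorem
\ref{thm:index} we fix $g$ and vary $X$ instead.

The gap comes from Dirichlet's symmetry between complementary divisors. Write
$N_X=sab$, where $s$ collects the small primes and $a,b$ are both close to
$\sqrt X$. As the level exceeds $1/2$, the variable $s$ is nearly independent of
$a$. Averaging $g(s)g(a)\approx\zeta\overline{g(b)}$, where $\zeta$ is a constant,
gives
$$
|\E g(s)|\,|\E g(a)|\approx|\E g(b)|\approx|\E g(a)|.
$$
Moderate closeness to $n^{i\tau}$ keeps $\E g(a)$ away from $0$, after a twist,
and so $g(s)$ is nearly constant. Inserting a further factor $q$ controls $g$ at
primes up to a small power of $X$. An induction on scales then reaches all primes
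up to $X$.

\section{Background Results about Well-Distributed Sequences}

In Sections 2--4 we fix a family of level $\theta>1/2$, on which implied constants
may depend. Decreasing $\theta$, we assume that
$$
\theta=\tfrac12+5\delta,\qquad 0<\delta\le\tfrac1{100}.
$$
We write $\ell(y):=\log y/\log X$. By (H1) and partial summation,
\begin{equation}\label{eq:mertens}
\sum_{X^u<p\le X^v}\kappa(p)=k\log(v/u)+o(1)\qquad(0<u<v\text{ fixed}).
\end{equation}
The events $p\mid N_X$ with $p>\sqrt X$ are disjoint. Hence
\begin{equation}\label{eq:c1}
\Pb\big(N_X\text{ has a prime factor in }(X^{1/2},X^\theta]\big)\to c_1:=k\log(2\theta)>0,
\end{equation}
and on this event $N_X$ has no prime factor exceeding $X^\theta$.

\subsection{A weighted pretentious distance}
For multiplicative functions $g_1,g_2$ with values on the unit circle, put
$$
\D(g_1,g_2;y):=\Big(\sum_{p\le y}\kappa(p)|g_1(p)-g_2(p)|^2\Big)^{1/2}.
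$$
This is a weighted form of the distance of Granville and Soundararajan. It
satisfies the triangle inequality, and it is unchanged when $g_1$ and $g_2$ are
multiplied by the same unimodular function.

\begin{lem}\label{lem:nit}
For $y\ge2$ we have $\D(1,n^{i\tau};y)\ll|\tau|\log y$. Moreover, there is a
$\tau_0>0$ such that if $|\tau|\le3\tau_0$ and $\D(1,n^{i\tau};y)\le3$, then
$|\tau|\log y\ll1$.
\end{lem}

\begin{proof}
The first claim follows from (H1) and $|p^{i\tau}-1|\le|\tau|\log p$. For the
second, let $\tau\ne0$ and $j\ge0$. The primes with
$|\tau|\log p-2\pi j\in(\pi/2,3\pi/2]$ satisfy $|p^{i\tau}-1|^2\ge2$. If $\tau_0$
is small then the sum of $\kappa(p)\log p$ over these primes is
$k\pi/|\tau|+O(1)\ge k/|\tau|$, so the sum of $\kappa(p)$ is at least
$k/(2\pi(j+1))$. As the harmonic series diverges, only boundedly many of these
ranges can lie below $y$.
\end{proof}

We fix this $\tau_0$ and define
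$$
\M(g;y):=\min_{|\tau|\le\tau_0}\D(g,n^{i\tau};y).
$$
We will twice use the following observation about sequences $g_j$ and
$\tau_j\in[-\tau_0,\tau_0]$:
\begin{equation}\label{eq:tausmall}
\text{if $g_j\to1$ pointwise, $y_j\to\infty$ and $\D(g_j,n^{i\tau_j};y_j)\le1$, then $\tau_j\to0$.}
\end{equation}
Indeed, for each fixed $w$ we eventually have $\D(1,n^{i\tau_j};w)\le2$, and hence
$\tau_j\ll1/\log w$.

\subsection{The small prime factors}
We need a weak form of the Tur\'an--Kubilius inequality.

\begin{lem}\label{lem:TK}
Uniformly for real numbers $h(p)\in[-\pi,\pi]$, we have as $X\to\infty$,
$$
\E\Big|\sum_{p\le X^\theta}h(p)\big(1_{p\mid N_X}-\kappa(p)\big)\Big|
\ll\Big(\sum_{p\le X^\theta}\kappa(p)h(p)^2\Big)^{1/2}+o(1).
$$
The implied constant depends only on $k$.
\end{lem}

\begin{proof}
On expanding the square and using (H2), we see that the sum over $p\le X^{1/4}$
has second moment $\sum_{p\le X^{1/4}}\kappa(p)(1-\kappa(p))h(p)^2+o(1)$. The
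other primes contribute at most
$2\sum_{X^{1/4}<p\le X^\theta}\kappa(p)|h(p)|+o(1)$ to the first moment. This is
acceptable by the Cauchy--Schwarz inequality and \eqref{eq:mertens}.
\end{proof}

Next, let $X\to\infty$ and $\eta\to0^+$, with $3^{1/\eta}\le\log\log X$, and set
$z:=X^\eta$. Call an integer \emph{rough} if it is squarefree and all its prime
factors lie in $(z,X]$. We write
$$
\rad N_X=sR,\qquad
\Pi:=\sum_{a\text{ rough}}\kappa(a)=\prod_{z<p\le X}(1+\kappa(p)),
$$
where $R$ is rough and $s$ is composed of primes $\le z$. The method of moments,
as in \cite{GS}, shows that $s$ is nearly independent of a rough divisor that lies
below the level.

\begin{lem}\label{lem:indep}
Let $h(p)\in[-\pi,\pi]$ satisfy $\sum_{p\le z}\kappa(p)h(p)^2\le1$. Put
$$
H:=\sum_{p\le z}h(p)\big(1_{p\mid N_X}-\kappa(p)\big),\qquad
\Upsilon:=\prod_{p\le z}e^{-i\kappa(p)h(p)}\big(1-\kappa(p)+\kappa(p)e^{ih(p)}\big).
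$$
Let $W$ be supported on rough $d\le X^{\theta-\delta}$, with
$W(d)\ll\log\log X$ and $\sum_d\kappa(d)|W(d)|\ll\Pi$. Then
$$
\E\Big[e^{iH}\sum_{d\mid R}W(d)\Big]=\Upsilon\sum_d\kappa(d)W(d)+o(\Pi),
\qquad
\E\Big[\ell(s)\sum_{d\mid R}|W(d)|\Big]=o(\Pi).
$$
\end{lem}

\begin{proof}
Define $\widetilde H$ in the same way as $H$, replacing the $1_{p\mid N_X}$ by
independent Bernoulli variables of means $\kappa(p)$. Then
$\E e^{i\widetilde H}=\Upsilon$. Also
$\E e^{\pm2\widetilde H}\le\exp(O(\sum_{p\le z}\kappa(p)h(p)^2))\ll1$, so
$\E\widetilde H^J/J!\ll2^{-J}$ for even $J$.

For fixed $j$, the power $H^j$ is a linear combination of indicators
$1_{d'\mid N_X}$, with coefficients $O_j((\log\log X)^j)$. Here $d'$ is squarefree,
composed of primes $\le z$, and at most $z^j\le X^\delta$. The products $dd'$ are
distinct, squarefree and at most $X^\theta$. Thus (H2) gives
$$
\E\Big[H^j\sum_{d\mid R}W(d)\Big]=\E\widetilde H^j\cdot\sum_d\kappa(d)W(d)+o(1),
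$$
and the same holds with $|W|$ in place of $W$. For fixed even $J$ we apply the
bound $|e^{iy}-\sum_{j<J}(iy)^j/j!|\le y^J/J!$ to both $H$ and $\widetilde H$.
This gives the first claim with an error $O(2^{-J}\Pi)+o(1)$, and $J$ is
arbitrary.

Since $\ell(s)=\sum_{p\le z}\ell(p)1_{p\mid N_X}$, the second expectation is
$\ll\Pi\sum_{p\le z}\kappa(p)\ell(p)+o(1)\ll\eta\Pi+o(1)$.
\end{proof}

\section{The gap principle and the proof of Theorem \ref{thm:main}}

All three theorems depend on the following proposition.

\begin{prop}\label{prop:gap}
There is a $c_0\in(0,1/2]$ such that for every $\gamma>0$ there exists $\e>0$ with
the following property. Let $X\ge1/\e$, and let $g$ be a multiplicative function
with values on the unit circle such that
\begin{enumerate}[(i)]
\item $|g(n)-1|\le\e$ for all $n\le1/\e$;
\item $|\E g(N_Y)|\ge1-\e$ for all $Y\in[X^\delta,X^2]$;
\item $\M(g;X)\le c_0$.
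\end{enumerate}
Then $\M(g;X)\le\gamma$.
\end{prop}

To deduce Theorem \ref{thm:main} we use a lemma of Ruzsa \cite[Lem.~5.11]{Ruz},
in the form given in \cite[Sec.~3.2]{Man}.

\begin{lem}\label{lem:cauchy}
Let $\phi:[-B,B]\to\mathbb{R}$ be bounded, and suppose that
$|\phi(t+t')-\phi(t)-\phi(t')|\le K$ whenever $t,t',t+t'\in[-B,B]$. Then
$|\phi(t)-t\phi(B)/B|\le3K$ on $[-B,B]$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\e$ from Proposition \ref{prop:gap} with $\gamma=c_0/2$, and set
$\e_0:=\e/4$. Choose $t_0\in(0,\e/2]$ such that $t_0|f(n)|\le\e\beta(2)$ for all
$n\le1/\e$. Let $X$ be large, and put
$$
g_t(n):=\exp\big(itf(n)/\beta(X^2)\big),\qquad|t|\le t_0.
$$
Each $g_t$ satisfies (i). It also satisfies (ii), since \eqref{eq:conc} and the
monotonicity of $\beta$ give
$$
\E\big|g_t(N_Y)-e^{it\alpha(Y)/\beta(X^2)}\big|\le t_0+2\e_0\le\e
\qquad(X^\delta\le Y\le X^2).
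$$
The continuous function $t\mapsto\M(g_t;X)$ therefore omits the interval
$(c_0/2,c_0]$. It vanishes at $t=0$, so it is at most $c_0/2$ on all of
$[-t_0,t_0]$.

Choose $\tau(t)\in[-\tau_0,\tau_0]$ with $\D(g_t,n^{i\tau(t)};X)\le1$. As
$g_{t+t'}=g_tg_{t'}$, the triangle inequality and Lemma \ref{lem:nit} give
$$
\tau(t+t')-\tau(t)-\tau(t')\ll1/\log X\qquad(t,t',t+t'\in[-t_0,t_0]).
$$
By Lemma \ref{lem:cauchy}, $\tau(t)=\lambda_0t+O(1/\log X)$ with
$|\lambda_0|\le\tau_0/t_0$. Hence $\D(g_t,n^{i\lambda_0t};X)\ll1$, again by Lemma
\ref{lem:nit}. With $y_p:=f(p)/\beta(X^2)-\lambda_0\log p$, this reads
$$
\sum_{p\le X}\kappa(p)(1-\cos(ty_p))\ll1\qquad(|t|\le t_0).
$$
The mean of $1-\cos(ty)$ over $|t|\le t_0$ is $\gg_{t_0}\min\{1,y^2\}$, so
$\sum_{p\le X}\kappa(p)\min\{1,y_p^2\}\ll1$. By \eqref{eq:mertens} we may extend
the sum to $p\le X^2$. This is \eqref{eq:mainconc} at the scale $X^2$, with
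$\lambda(X^2)=\lambda_0\beta(X^2)$.

If $\beta$ is constant then $\lambda(X)$ is bounded, and Fatou's lemma gives
\eqref{eq:fd} for any limit point $\lambda$.
\end{proof}

\subsection{Reduction to functions close to $1$}
We prove Proposition \ref{prop:gap} by contradiction; the constant $c_0$ is fixed
in Lemma \ref{lem:A0}. Suppose that for some $\gamma>0$ there is a sequence of
triples $(\e,X,g)$, with $\e\to0$ and $X\ge1/\e$, satisfying (i)--(iii) and
$\M(g;X)>\gamma$. For the rest of this section $o(\cdot)$ refers to this sequence,
and we pass to subsequences freely.

Let $\tau$ attain the minimum in $\M(g;X)$. Then $\tau=o(1)$, by
\eqref{eq:tausmall}. Define
$$
G(n):=\prod_{p\mid n}g(p)p^{-i\tau},\qquad G(p)=e^{ih(p)},\quad|h(p)|\le\pi.
$$
Thus $\D(G,1;X)\le c_0$, and $\sum_{p\le X}\kappa(p)h(p)^2\le(\pi c_0/2)^2\le1$.

Fix $T$. If $Y/\rad N_Y\le T$ then the squarefull part of $N_Y$ is at most $T^2$.
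In that case (i) and $\tau=o(1)$ give $g(N_Y)=Y^{i\tau}G(N_Y)+o(1)$. By (H3) and
(ii), there are therefore unimodular constants $\zeta_Y$ such that
\begin{equation}\label{eq:const}
\E|G(N_Y)-\zeta_Y|=o(1)\qquad\text{uniformly for }X^\delta\le Y\le X^2.
\end{equation}
This argument used nothing about $\tau$ except that $\tau=o(1)$.

Call a sequence $\eta\to0^+$ \emph{admissible} if $3^{1/\eta}\le\log\log X$ and
\begin{equation}\label{eq:adm}
3^{1/\eta}\,\E\big[|G(N_X)-\zeta_X|+\ell(X/\rad N_X)\big]=o(1).
\end{equation}
Such sequences exist by \eqref{eq:const} and (H3), and any larger sequence tending
to $0$ is again admissible. Given an admissible $\eta$, we use the notation
$z,s,R,\Pi,H,\Upsilon$ of the previous section.

Fix a smooth function $\chi:\mathbb{R}\to[0,1]$ with $\chi(u)=\chi(1-u)$, which
equals $1$ for $|u-\frac12|\le\delta$ and vanishes for $|u-\frac12|\ge2\delta$. Put
$$
A(u):=\frac1\Pi\sum_{a\text{ rough}}\kappa(a)G(a)\chi(\ell(a)+u).
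$$
Clearly $|A|\le1$ and $|A'|\le\|\chi'\|_\infty$.

\begin{lem}\label{lem:A0}
If $c_0$ is small enough in terms of the family, then $|A(0)|\gg1$ for every
admissible $\eta$.
\end{lem}

\begin{proof}
Let $A_1$ be the value of $A(0)$ when $G$ is replaced by $1$. We first show that
$A_1\gg1$. Put $\sigma_0:=\delta/(3k+3)$, and give the weight $\kappa(b)$ to each
rough $b$ whose prime factors are at most $X^{\sigma_0}$. The total weight is
$\gg\Pi$ by \eqref{eq:mertens}. The weighted mean of $\ell(b)$ is at most
$k\sigma_0+o(1)\le\delta/2$, so at least half of the weight lies on
$\ell(b)\le\delta$. The products $a=pb$, with $b$ of this kind and
$\frac12-\delta<\ell(p)\le\frac12$, are distinct and have $\chi(\ell(a))=1$. Hence
$A_1\gg1$.

Now write $\chi(u)=\int\widehat\chi(\xi)e^{i\xi u}\,d\xi$, so that
$$
A(0)=\int\widehat\chi(\xi)F_G(\xi)\,d\xi,\qquad
F_G(\xi):=\frac1\Pi\prod_{z<p\le X}\big(1+\kappa(p)G(p)e^{i\xi\ell(p)}\big).
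$$
Since $\sum_{p>z}\kappa(p)^2=o(1)$, we have
$F_G(\xi)=F_1(\xi)e^{B+E(\xi)+o(1)}$ uniformly in $\xi$, where
$$
B:=\sum_{z<p\le X}\kappa(p)(G(p)-1),\qquad
E(\xi):=\sum_{z<p\le X}\kappa(p)(G(p)-1)(e^{i\xi\ell(p)}-1).
$$
Here $e^{-c_0^2/2}\le|e^B|\le1$. From $|e^{i\xi\ell(p)}-1|^2\le2|\xi|\ell(p)$, (H1)
and the Cauchy--Schwarz inequality we get $E(\xi)\ll c_0|\xi|^{1/2}$. Therefore
$$
F_G(\xi)-e^BF_1(\xi)\ll c_0|\xi|^{1/2}+o(1);
$$
when $c_0|\xi|^{1/2}>1$ this is trivial, as $|F_G|,|F_1|\le1$. On integrating we
obtain $A(0)=e^BA_1+O(c_0)+o(1)$. None of the implied constants depends on $c_0$
or $\eta$, and the lemma follows.
\end{proof}

\subsection{An application of divisor switching}

\begin{lem}\label{lem:switch}
Let $\eta$ be admissible, and fix $\sigma\in(0,\delta)$. Let $\mathcal Q$ consist
of $1$, the primes in $(X^\sigma,X^\delta]$, and the products of two distinct such
primes. Then
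$$
|\Upsilon|=1+o(1),\qquad
\sum_{q\in\mathcal Q}\kappa(q)\Big|G(q)-\overline{A(\ell(q))/A(0)}\Big|=o(1).
$$
\end{lem}

\begin{proof}
Put $\zeta:=\zeta_X\exp(-i\sum_{p\le z}\kappa(p)h(p))$. For every factorisation
$R=qab$ we have
$$
\big|e^{iH}G(q)G(a)-\zeta\overline{G(b)}\big|=|G(N_X)-\zeta_X|.
$$
Also $1-\ell(a)=\ell(qb)+\ell(s)+\ell(X/\rad N_X)$, and the last two terms are
non-negative. The symmetry of $\chi$ thus gives
$$
\chi(\ell(a))-\chi(\ell(qb))\ll\big(\ell(s)+\ell(X/\rad N_X)\big)1_{\ell(qb)\le1/2+2\delta}.
$$
Let $\omega_q$, $q\in\mathcal Q$, be any complex numbers with $|\omega_q|\le1$.
Summing over the factorisations of $R$, we claim that
\begin{equation}\label{eq:switch}
\E\Big[e^{iH}\sum_{\substack{qa\mid R\\q\in\mathcal Q}}\omega_qG(q)G(a)\chi(\ell(a))\Big]
=\zeta\,\E\Big[\sum_{\substack{qb\mid R\\q\in\mathcal Q}}\omega_q\overline{G(b)}\chi(\ell(qb))\Big]+o(\Pi).
\end{equation}
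Indeed, there are at most $3^{1/\eta}$ factorisations, so the errors involving
$|G(N_X)-\zeta_X|$ and $\ell(X/\rad N_X)$ contribute $o(1)$, by \eqref{eq:adm}.
For the error involving $\ell(s)$, let $W(d)$ be the number of divisors of $d$ in
$\mathcal Q$, for rough $d\le X^{1/2+4\delta}=X^{\theta-\delta}$. Then
$W(d)\le2^{1/\eta}$ and
$\sum_d\kappa(d)W(d)\le\Pi\sum_{q\in\mathcal Q}\kappa(q)\ll_\sigma\Pi$. This error
is therefore $o(\Pi)$, by the second part of Lemma \ref{lem:indep}.

On both sides of \eqref{eq:switch} the moduli $d=qa$ and $d=qb$ are at most
$X^{\theta-\delta}$, and their coefficients are bounded by $W(d)$. We evaluate the
left side by Lemma \ref{lem:indep} and the right side by (H2). In the main terms
we may drop the conditions $(q,a)=1$ and $(q,b)=1$, at a cost of
$O_\sigma(\Pi X^{-\sigma})$. Since the $\omega_q$ are arbitrary, we obtain
\begin{equation}\label{eq:fe}
\sum_{q\in\mathcal Q}\kappa(q)\big|\Upsilon G(q)A(0)-\zeta\overline{A(\ell(q))}\big|=o(1).
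\end{equation}
The term $q=1$ gives $\Upsilon A(0)=\zeta\overline{A(0)}+o(1)$. By Lemma
\ref{lem:A0} this proves the first claim. Substituting it into \eqref{eq:fe} and
dividing by $|A(0)|$ proves the second.
\end{proof}

\begin{lem}\label{lem:small}
Along a subsequence there is a fixed $\xi\in\mathbb{R}$ such that
$\D(G,n^{i\xi/\log X};X^\delta)=o(1)$.
\end{lem}

\begin{proof}
We have
$$
|\Upsilon|^2=\prod_{p\le z}\big(1-\kappa(p)(1-\kappa(p))|G(p)-1|^2\big).
$$
At the finitely many primes with $\kappa(p)>1/2$ we know that $G(p)=1+o(1)$, by
(i). The first claim of Lemma \ref{lem:switch} therefore gives
\begin{equation}\label{eq:tiny}
\D(G,1;X^\eta)=o(1)\qquad\text{for every admissible }\eta.
\end{equation}

Now fix one admissible $\eta$. By Lemma \ref{lem:A0} and the Arzel\`a--Ascoli
theorem, we may assume that $\overline{A(u)/A(0)}$ converges uniformly on
$[0,2\delta]$ to a continuous function $\psi$. For each fixed $\sigma$, Lemma
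\ref{lem:switch} gives
\begin{equation}\label{eq:psi}
\sum_{q\in\mathcal Q}\kappa(q)|G(q)-\psi(\ell(q))|=o(1).
\end{equation}
Since $G(pp')=G(p)G(p')$ for $p\ne p'$, it follows from \eqref{eq:psi} and
\eqref{eq:mertens} that
$$
\int_\sigma^\delta\!\!\int_\sigma^\delta|\psi(u+v)-\psi(u)\psi(v)|\,\frac{du\,dv}{uv}=0.
$$
In the same way $|\psi|=1$ on $[\sigma,\delta]$. As $\sigma$ is arbitrary and
$\psi$ is continuous, we conclude that $\psi(u)=e^{i\xi u}$ on $[0,\delta]$ for
some real $\xi$.

By a diagonal argument there is a sequence $\eta'\to0$, with $\eta'\ge\eta$, such
that
$$
\sum_{X^{\eta'}<p\le X^\delta}\kappa(p)|G(p)-e^{i\xi\ell(p)}|=o(1).
$$
This $\eta'$ is admissible, so \eqref{eq:tiny} applies to it. Finally,
$\D(1,n^{i\xi/\log X};X^{\eta'})\ll|\xi|\eta'=o(1)$ by Lemma \ref{lem:nit}.
Together these three estimates give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
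Replace $\tau$ by $\tau+\xi/\log X$ in the definition of $G$. We still have
$\tau=o(1)$, and hence \eqref{eq:const}. By Lemma \ref{lem:small}, the estimate
\begin{equation}\label{eq:induct}
\D(G,1;X^v)=o(1)
\end{equation}
now holds for $v=\delta$.

Suppose that it holds for some fixed $v\in[\delta,1)$. Put $V:=X^v$, and define
$Y\in[X^\delta,X^2]$ by $Y^{1/2+\delta}=V$. By Lemma \ref{lem:TK} at the scale
$Y$, the product of $G(p)$ over the primes $p\le V$ dividing $N_Y$ differs from a
unimodular constant by $o(1)$ in mean. Combining this with \eqref{eq:const}, we
find a constant $\zeta'$ such that
$$
\E\Big|\prod_{p\mid N_Y,\ p>V}G(p)-\zeta'\Big|=o(1).
$$
The events $p\mid N_Y$, for $Y^{1/2}<p\le Y^\theta$, are disjoint. On such an
event the product equals $1$ if $p\le V$, and $G(p)$ if $p>V$. By (H2),
$$
\sum_{Y^{1/2}<p\le V}\kappa(p)|1-\zeta'|+\sum_{V<p\le Y^\theta}\kappa(p)|G(p)-\zeta'|=o(1).
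$$
The first sum and \eqref{eq:mertens} force $\zeta'=1+o(1)$. The second sum then
shows that \eqref{eq:induct} holds with $v$ replaced by
$v\theta/(\frac12+\delta)$.

After boundedly many steps we reach $v\ge1$. Then $\D(g,n^{i\tau};X)=o(1)$ with
$\tau=o(1)$, contradicting $\M(g;X)>\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:EW} and \ref{thm:index}}

\begin{lem}\label{lem:decomp}
Let $f$ be an additive function satisfying \eqref{eq:two}, and let $\e>0$. Then
\begin{gather}
\lim_{w\to\infty}\limsup_{X\to\infty}
\Pb\big(|f(N_X)-f(S_w)+m(w)-m(X)-f_X^\sharp|>\e\big)=0,\label{eq:decomp}\\
\liminf_{X\to\infty}\Pb(|f_X^\sharp|\le\e)\ge c_1.\label{eq:atom}
\end{gather}
Moreover, $f(N_X)-m(X)-f_X^\sharp$ is tight.
\end{lem}

\begin{proof}
By (H3) we may ignore in \eqref{eq:decomp} the event that $p^2\mid N_X$ for some
$p>w$. By (H2) and \eqref{eq:two} we may also ignore the event that $N_X$ has a
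prime factor $p\in(w,\sqrt X]$ with $|f(p)|>1$. Outside these events the
expression in \eqref{eq:decomp} equals
$$
\sum_{w<p\le\sqrt X,\ |f(p)|\le1}f(p)\big(1_{p\mid N_X}-\kappa(p)\big)+m(\sqrt X)-m(X).
$$
Lemma \ref{lem:TK} handles the sum, and $m(X)-m(\sqrt X)\to0$ by the
Cauchy--Schwarz inequality. This proves \eqref{eq:decomp}. Next, \eqref{eq:atom}
follows from \eqref{eq:c1} and (H2), because $\sum_{|f(p)|>\e}\kappa(p)$
converges. The last claim follows from \eqref{eq:decomp}, as each $S_w$ is tight
by (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EW}]
(a) Sufficiency is immediate from Lemma \ref{lem:decomp}. Conversely, let
$f(N_X)$ be tight. By Theorem \ref{thm:main} we have $f=\lambda\log+f_0$, where
$f_0$ satisfies \eqref{eq:two}. Let $m_0(X)$ and $f_{0,X}^\sharp$ be the
quantities attached to $f_0$. By Lemma \ref{lem:decomp} and (H3),
$\lambda\log X+m_0(X)+f_{0,X}^\sharp$ is tight. By \eqref{eq:atom},
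$\lambda\log X+m_0(X)$ must then be bounded. Since $m_0(X)\ll\log\log X$, we get
$\lambda=0$, and the three conditions follow.

(b) In either direction \eqref{eq:two} holds, by hypothesis or by (a). We first
show that $f(N_X)$ converges stably if and only if $Z_X:=f_X^\sharp+m(X)$ does.
Suppose that $f(N_X)$ converges stably, and fix $w_0$. For each $w\ge w_0$ the
pair $(f(N_X)-f(S_w)+m(w),S_{w_0})$ converges in law. By \eqref{eq:decomp}, the
laws of $(Z_X,S_{w_0})$ are Cauchy in the Prokhorov metric, and so they converge.
For the other implication we argue in the same way with
$(Z_X+f(S_w)-m(w),S_{w_0})$.

It remains to show that $m(X)$ converges if $Z_X$ has a limit law $\nu$. By
\eqref{eq:atom}, $m(X)$ is bounded, and each of its limit points is an atom of
$\nu$ of mass at least $c_1$. There are thus only finitely many limit points. They
form an interval, because the jumps of $m$ tend to $0$. Hence there is just one.
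\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Consider the completely multiplicative functions $g$ with values on the unit
circle that equal $1$ on $\mathcal A$ and at the primes outside $\mathcal P$.
Under pointwise convergence they form a compact metrisable group, which is dual to
the quotient in question. If the quotient is infinite, this group contains a
sequence $g_j\to1$ with $g_j\ne1$. We show in three steps that this is impossible.

\emph{Step 1: the $g_j$ are pretentious.} Let $0<\gamma\le c_0/2$, and take $\e$
from Proposition \ref{prop:gap}. We have
$|\E g_j(N_Y)|\ge1-2\Pb(N_Y\notin\mathcal A)$. So there is an $X_0\ge1/\e$,
independent of $j$, such that (ii) holds for all $X\ge X_0$, and such that
$2\sqrt{\kappa(p)}\le c_0/2$ for $p>X_0$. For large $j$, (i) holds and
$\M(g_j;X_0)\le\gamma$. When $X$ reaches a prime $p>X_0$, the quantity
$\M(g_j;X)$ increases by at most $2\sqrt{\kappa(p)}$. By Proposition
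\ref{prop:gap} and induction, $\M(g_j;X)\le\gamma$ for all $X$. Taking limit
points of the minimisers, and recalling that $\gamma$ is arbitrary, we find
$\tau_j\in[-\tau_0,\tau_0]$ with $\D(g_j,n^{i\tau_j};\infty)\to0$. By
\eqref{eq:tausmall}, $\tau_j\to0$.

\emph{Step 2: $\tau_j=0$ for large $j$.} Write $g_j(p)=p^{i\tau_j}e^{ih_j(p)}$ with
$|h_j(p)|\le\pi$, and put $m_j(X):=\sum_{p\le X^\theta}\kappa(p)h_j(p)$. Fix a
large $T$, then a large $j$. By \eqref{eq:c1}, (H3) and Lemma \ref{lem:TK}, for
every large $X$ there is an $N\in\mathcal A\cap[1,X]$ such that
$$
X/\rad N\le T,\qquad\Big|\sum_{p\mid N}h_j(p)-m_j(X)\Big|\le\tfrac14.
$$
Since $g_j(N)=1$, while $g_j(N/\rad N)$ and $(X/\rad N)^{i\tau_j}$ are close to
$1$, it follows that $|X^{i\tau_j}e^{im_j(X)}-1|\le1/2$. For fixed $u>1$ we have
$m_j(uX)-m_j(X)\to0$. Hence $|u^{i\tau_j}-1|\le1$ for all $u>1$, which forces
$\tau_j=0$.

\emph{Step 3: $g_j=1$ for large $j$.} We drop the index, so that
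$g(p)=e^{ih(p)}$ and $\sum_p\kappa(p)h(p)^2<\infty$. We also have
$\sum_p\kappa(p^2)<\infty$. Otherwise (H2) for cubefree moduli would show that,
for every $w$, some $p^2$ with $p>w$ divides $N_X$ with probability $1-o(1)$,
contrary to (H3).

Let $p_0\in\mathcal P$, $w>p_0$ and $s_0\in\{1,p_0\}$. The indicator of the event
$S_w=s_0$ is a fixed linear combination of the $1_{d\mid N_X}$, with $d$ cubefree
and composed of primes $\le w$. Its probability has a positive limit, by our
assumption on $\kappa$. Conditionally on this event, the cubefree form of (H2)
holds for moduli free of primes $\le w$, with $\theta':=\theta-\delta$ in place of
$\theta$. We draw three conclusions about conditional probabilities as
$X\to\infty$.
\begin{itemize}
\item As in \eqref{eq:c1}, $N_X$ has no prime factor exceeding $X^{\theta'}$ with
probability at least $k\log(2\theta')+o(1)$.
\item Some $p^2$ with $p>w$ divides $N_X$ with probability at most
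$\sum_{p>w}\kappa(p^2)+o(1)$. Here we use (H2) for $p\le w'$ and (H3) for $p>w'$,
and let $w'\to\infty$.
\item By the proof of Lemma \ref{lem:TK}, the sum of $h(p)$ over the prime factors
of $N_X$ in $(w,X^{\theta'}]$ differs from
$m':=\sum_{w<p\le X^{\theta'}}\kappa(p)h(p)$ by
$O_k\big((\sum_{p>w}\kappa(p)h(p)^2)^{1/2}\big)+o(1)$ in mean.
\end{itemize}
Given $\e'>0$, take $w$ and then $X$ large. For each choice of $s_0$ we obtain an
$N\in\mathcal A$ with $|g(N)-g(s_0)e^{im'}|\le\e'$. As $g(N)=1$, comparing the two
choices gives $|g(p_0)-1|\le2\e'$. Thus $g(p_0)=1$ for every $p_0\in\mathcal P$,
which is the required contradiction.
\end{proof}

\section{Proof of the Sharpness Result}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) Let $p_n$ be the $(n\lceil\log(n+1)\rceil)$-th prime. These primes are
strictly increasing, $p_n>n$, and $p_n\sim n\log^2n$, so $\sum_n1/p_n<\infty$. Put
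$\mathcal A:=\{np_n:n\ge1\}$. The prime $p_n$ divides $np_n$ but no earlier term,
so $\mathcal A$ is multiplicatively independent.

The terms up to $X$ correspond to $n\le x$, where $x=X^{1/2-o(1)}$. Let
$d\le X^\theta$ with $\theta<1/2$. The conditions $d\mid np_n$ and $d\mid n$ are
equivalent unless $n\le X^\theta$. By the divisor bound, the sum in (H2), taken
over all $d$, is $\ll X^{\theta+o(1)}/x$. Condition (H3) holds because $x/\rad n$
is tight.

Finally, define a completely additive $f$ by $f(p)=1$ for $p\notin\{p_n\}$ and,
recursively, $f(p_n)=-f(n)$. Then $f$ vanishes on $\mathcal A$, and \eqref{eq:fd}
fails for every $\lambda$.

(b) Put $\varrho:=\log(1/\theta)\in(0,1)$. We define $f$ on primes, and set
$f(p^a)=f(p)$. For each large $j$ choose $2j^2+1$ primes in $(2^j,2^{j+1}]$, and
assign to them the values $l/j$, $|l|\le j^2$. The set $\mathcal S$ of these
primes has a convergent sum of reciprocals. For $p\notin\mathcal S$ let $f(p)=0$
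if $p<17$, and $f(p)=\pm1/\log\log p$ otherwise, with signs to be chosen. Then
\eqref{eq:two} holds with $\kappa(p)=1/p$. Let $B_p$ be independent Bernoulli
variables of means $1/p$, and let $\mu_1,\mu_2$ be the laws of
$$
\sum_{p\notin\mathcal S}f(p)(B_p-1/p)\qquad\text{and}\qquad
\sum_{p\in\mathcal S}f(p)B_p.
$$

The estimates in this paragraph are uniform in the signs. The primes with
$\log\log p>|t|$ show that $|\widehat\mu_1(t)|\le e^{-c|t|}$ for some $c>0$ and
all large $|t|$. So $\mu_1$ has a bounded Lipschitz density $\phi$. Also
$\int e^{|t|}\,d\mu_1(t)\ll1$, whence
$\phi(t)^2\ll\mu_1([t-1,t+1])\ll e^{-|t|}$. For a sufficiently small $y_0>0$ it
follows that
$$
(1-\varrho)\int\sup_{|y|\le y_0}\phi(t-y)\,dt\le1.
$$

Since $\sum_{p\notin\mathcal S}|f(p)|/p=\infty$, we can choose the signs so that
$m_1(X):=\sum_{p\le X,\,p\notin\mathcal S}f(p)/p$ eventually stays in
$[-y_0,y_0]$ but does not converge. Then $m(X)$ does not converge either. Let
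$\mu^{(y)}$ be the translate of $\mu_1*\mu_2$ by $y$. By the last display there is
a probability measure $\nu$ with $\nu\ge(1-\varrho)\mu^{(y)}$ for all $|y|\le y_0$.

Let $n$ be uniform in $[1,X]$, and let $E$ be the event that $n$ has a prime
factor $p>4X^\theta$. By Mertens' theorem, $\Pb(E\text{ and }d\mid n)\to\varrho/d$
for each fixed $d$. For the uniform distribution we have $f_X^\sharp\to0$ in
probability. Hence \eqref{eq:decomp} shows that the law of $f(n)-m_1(X)$,
restricted to the complement of $E$, tends to $(1-\varrho)\mu^{(0)}$. Outside $E$
we put $N_X:=n$.

On $E$ we draw an independent variable $Z$ with law
$\varrho^{-1}(\nu-(1-\varrho)\mu^{(m_1(X))})$. If $2^{j+1}<p\le2^{j+2}$, we put
$N_X:=np'/p$, where $p'\in\mathcal S\cap(2^j,2^{j+1}]$ is chosen so that $f(p')$ is
nearest to $Z-f(n/p)$. The latter quantity is tight, so $f(N_X)-Z\to0$ in
probability on $E$. Therefore the law of $f(N_X)$ tends to $\nu$. Since
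$X^\theta<p/4<p'<p$, the integers $N_X$ and $n$ have the same divisors up to
$X^\theta$, and (H1)--(H3) hold.
\end{proof}

\section{Proof of Corollary \ref{cor:ex}}

We have to check (H1)--(H3). The arguments are standard, and we include them to
match our form of the hypotheses. Those for cubic forms follow Daniel \cite{Dan}
and Greaves \cite{Gre}. We write $e(y):=e^{2\pi iy}$.

\subsection{The level of distribution in cases (a) and (b)}
Let $F$ be the given cubic form, or the form $s^2+t^2$. The zero set of $F$ modulo
$p$ is the union of the origin and $\rho(p)\le3$ lines through it. Hence, for
squarefree $d$,
\begin{equation}\label{eq:lines}
1_{d\mid F(s,t)}=\sum_{d=d_1d_2}\prod_{p\mid d_2}(1-\rho(p))\sum_\Lambda1_{(s,t)\in d_2\Lambda},
\end{equation}
where $\Lambda$ runs over $\prod_{p\mid d_1}\rho(p)$ lattices of index $d_1$ on
which $d_1\mid F$. We take $\kappa(p)=\rho(p)/p+(1-\rho(p))/p^2$. Then (H1) holds
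with $k=1$, by the prime ideal theorem.

In case (a) put $x:=c_FX^{1/3}$. The number of points of $d_2\Lambda$ in the box
is $x^2/(d_1d_2^2)+O(1+x/(d_2|\mathbf v|))$, where $\mathbf v$ is a shortest
non-zero vector of $\Lambda$. We have $|\mathbf v|\ll\sqrt{d_1}$ and
$d_1\mid F(\mathbf v)\ne0$, so each $\mathbf v$ arises from $X^{o(1)}$ lattices.
The errors for $d\le D\le X$ therefore total $\ll X^{o(1)}(D+x\sqrt D)$. This
gives (H2) for every $\theta<2/3$.

In case (b) put $U:=(X/2)^{1/2}$ and $V:=(X/2)^{1/r}$. Suppose first that $r=2j$,
and apply \eqref{eq:lines} with $(s,t)=(u,v^j)$. We must count the pairs
$u=d_2u'$, $v=d_2v'$ with $u'\equiv\nu d_2^{j-1}v'^j\pmod{d_1}$, where
$\nu^2+1\equiv0\pmod{d_1}$. By the Erd\H{o}s--Tur\'an inequality, for any $L\ge1$
their number is
$$
\frac{UV}{d_1d_2^2}+O\Big(\frac U{d_1d_2}+\frac V{d_2L}
+\sum_{h\le L}\frac1h\Big|\sum_{v'\le V/d_2}e\Big(\frac{\nu hd_2^{j-1}v'^j}{d_1}\Big)\Big|\Big).
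$$
The large sieve inequality of Fouvry and Iwaniec \cite[Lem.~2]{FI} states that
$$
\sum_{D<d\le2D}\ \sum_{\nu^2+1\equiv0\ (d)}\Big|\sum_{n\le M}a_ne(\nu n/d)\Big|^2
\ll(D+M)\sum_{n\le M}|a_n|^2
$$
for all complex $a_n$. We use it on dyadic ranges with $M=LU$. By the
Cauchy--Schwarz inequality, the errors for $d\le D$ total
$$
\ll X^{o(1)}\big(U+DV/L+(DV)^{1/2}(D+LU)^{1/2}\big).
$$
For $D=UV^{1/5}$ and $L=V^{2/5}$ this is $\ll X^{o(1)}UV^{4/5}$. So (H2) holds for
every $\theta<\frac12+\frac1{5r}$.

If $r=3$, the solutions of $u^2+v^3\equiv0$ modulo a squarefree $d$ are
parametrised bijectively by $(t^3,-t^2)$, and we take $\kappa(d)=1/d$. Weil's
bound gives
$$
\sum_{t\ (d)}e\big((ht^3-h't^2)/d\big)\ll d^{1/2+o(1)}(h,h',d)^{1/2}.
$$
By completion, the number of solutions in the box is
$UV/d+O(d^{1/2+o(1)}(1+U/d))$. The errors for $d\le D$ total
$\ll X^{o(1)}(D^{3/2}+UD^{1/2})$, which gives (H2) for every $\theta<5/9$.

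\subsection{Square factors in cases (a) and (b)}
The zero set of a non-zero polynomial has measure $0$ over $\mathbb{R}$ and over
each $\mathbb{Z}_p$. So $X/N_X$ is tight, as is the exponent of any fixed prime in
$N_X$. For (H3) it remains to show that, for large $w$, the probability that
$p^2\mid N_X$ for some $p>w$ is $O(1/w)+o(1)$. We may assume that $(u,v)\le w$, at
a cost of $O(1/w)$. Then $p\nmid v$, and for each $v$ the variable $u$ lies in at
most three classes modulo $p^2$.

In case (b) we have $p\ll U$, and the probability is
$\ll\sum_{w<p\ll U}(p^{-2}+U^{-1})$, which is acceptable. In case (a) the same
argument handles $p\le x$. If $p>x$ then $u\equiv\nu v\pmod{p^2}$ for one of at
most three values of $\nu$. Any two pairs in the box with the same $\nu$ are
proportional, because $|uv'-u'v|<p^2$. So each such prime accounts for $O(w)$
pairs. As $p\ll x^{3/2}$, these pairs number $o(x^2)$ in all.

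\subsection{Case (c)}
Take $\kappa(d)=1/d$ if $(d,10)=1$, and $\kappa(d)=0$ otherwise. Maynard
\cite[Prop.~7.1]{May} proved that
$$
\sum_{d\le X^\theta}|\Pb(d\mid N_X)-\kappa(d)|\ll_{\theta,K}(\log X)^{-K}
\qquad(\theta<50/77,\ K>0).
$$
This gives (H2) for all moduli. It also shows that the probability that
$n^2\mid N_X$ for some $n\in(w,X^{1/4}]$ is $O(1/w)+o(1)$. Only $O(X^{3/4})$
integers up to $X$ have a larger square factor, whereas $N_X$ is uniform on
$\gg X^{0.95}$ integers. As $X/N_X$ is clearly tight, (H3) follows. Finally, (H1)
and the local conditions of Theorem \ref{thm:index} are immediate. \qed

\begin{thebibliography}{99}

\bibitem{Bar} M.B. Barban. The ``large sieve'' method and its applications in the
theory of numbers. \emph{Russian Math. Surveys}, 21(1):49--103, 1966.

\bibitem{Dan} S. Daniel. On the divisor-sum problem for binary forms.
\emph{J. Reine Angew. Math.}, 507:107--129, 1999.

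\bibitem{EllPos} P.D.T.A. Elliott. On the limiting distribution of $f(p+1)$ for
non-negative additive functions. \emph{Acta Arith.}, 25:259--264, 1974.

\bibitem{EllKat} P.D.T.A. Elliott. A conjecture of K\'atai. \emph{Acta Arith.},
26:11--20, 1974.

\bibitem{EllConc} P.D.T.A. Elliott. The concentration function of additive
functions on shifted primes. \emph{Acta Math.}, 173:1--35, 1994.

\bibitem{EllGrp} P.D.T.A. Elliott. The multiplicative group of rationals generated
by the shifted primes, I. \emph{J. Reine Angew. Math.}, 463:169--216, 1995.

\bibitem{Erd} P. Erd\H{o}s. On the distribution function of additive functions.
\emph{Ann. of Math.}, 47:1--20, 1946.

\bibitem{EW} P. Erd\H{o}s and A. Wintner. Additive arithmetical functions and
statistical independence. \emph{Amer. J. Math.}, 61:713--721, 1939.

\bibitem{FI} \'E. Fouvry and H. Iwaniec. Gaussian primes. \emph{Acta Arith.},
79:249--287, 1997.

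\bibitem{GS} A. Granville and K. Soundararajan. Sieving and the Erd\H{o}s--Kac
theorem. In \emph{Equidistribution in Number Theory, an Introduction}, pages
15--27. Springer, 2007.

\bibitem{Gre} G. Greaves. Power-free values of binary forms. \emph{Quart. J. Math.
Oxford}, 43:45--65, 1992.

\bibitem{Hal} G. Hal\'asz. On the distribution of additive arithmetic functions.
\emph{Acta Arith.}, 27:143--152, 1975.

\bibitem{Hil} A. Hildebrand. Additive and multiplicative functions on shifted
primes. \emph{Proc. London Math. Soc.}, 59:209--232, 1989.

\bibitem{Kat} I. K\'atai. Some remarks on additive arithmetical functions.
\emph{Litovsk. Mat. Sb.}, 9(3), 1969.

\bibitem{Klu} O. Klurman. Correlations of multiplicative functions and
applications. \emph{Compos. Math.}, 153:1622--1657, 2017.

\bibitem{Man} A.P. Mangerel. On equal consecutive values of multiplicative
functions. \emph{Discrete Anal.}, Paper No.~12, 2024.

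\bibitem{May} J. Maynard. Primes with restricted digits. \emph{Invent. Math.},
217:127--218, 2019.

\bibitem{Ruz} I.Z. Ruzsa. On the concentration of additive functions. \emph{Acta
Math. Acad. Sci. Hungar.}, 36:215--232, 1980.

\bibitem{Uzh} R. U\v{z}davinys. An analogue of the Erd\H{o}s--Wintner theorem for
the sequence of values of an integer polynomial (in Russian). \emph{Litovsk. Mat.
Sb.}, 7(2), 1967.

\bibitem{Zim} R.J. Zimmer. \emph{Ergodic Theory and Semisimple Groups}.
Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
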